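# Non-directed Cycles in Tournaments: a Short Proof of Rosenfeld's Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenfeld conjectured that all sufficiently large tournaments contain every non-directed Hamiltonian cycle. We give a short proof that a tournament of order $n\ge 57$ contains every non-directed cycle of order at most $n$. We also show that the list of exceptions in El Zein's theorem, which covers all orders, is incomplete, so that theorem cannot be proved as stated. We do not obtain a corrected theorem for all orders: our proof says nothing for $n\le 56$.

## 1. Introduction

By Camion's theorem [3], the tournaments with a directed Hamiltonian cycle are the strong ones. Other orientations need no connectivity assumption. Thomassen [10] found antidirected Hamiltonian cycles in all tournaments of even order $n\ge 50$. Rosenfeld [8] lowered this bound to $28$ and conjectured that large tournaments contain every non-directed Hamiltonian cycle. Benhocine and Wojda [1] settled the cycles with two blocks. Thomason [9] proved the conjecture for $n\ge 2^{128}$, and Havet [5] for $n\ge 68$. Finally, El Zein [4, Corollary 3.8] stated that a tournament of order $n\ge3$ contains a non-directed cycle of order $m\le n$ unless the pair belongs to an explicit list $A_1,\dots,A_{18}$. This list is said to comprise $35$ exceptions, all of order at most $8$.

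The list is incomplete. Proposition 3.1 gives a missing exception with $m=n$, and two with $m\le n-2$, a range where [4] asserts that there are none. They have order at most $7$, so they do not contradict the assertion of [4] for $n\ge9$.

Our main result is a short proof that there is no exception with $n\ge57$. **This is weaker than the theorem of [4]:** we neither treat $9\le n\le56$ nor determine all exceptions with $n\le8$. For $n\ge 57$, four constructions replace the case analysis of [4]. We need neither its biexceptions and building lemmas nor the counting theorem it uses. Apart from textbook facts, we use only the theorem of Havet and Thomassé [6] on origins of paths, on which [4] also rests, and the theorem of [1].

Splitting the tournament at a vertex of minimum indegree, and sliding this vertex along a longest block, are ideas taken from [4]. Bou Hanna [2] used such a splitting for paths. Lemma 2.5 uses median orders, for which see [7]. Our addition is to enlarge a small inneighborhood by a few prepared vertices, so that the path covering it can be attached at both ends.

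We write $x\to y$ if $(x,y)$ is an arc, and we identify a set of vertices with the subtournament it induces. The numbers of outneighbors and inneighbors of $x$ in $X$ are $d^+_X(x)$ and $d^-_X(x)$. The *dual* of a digraph is obtained by reversing all arcs. The *outsection* of a set $Y$ consists of the vertices reachable from $Y$ by a directed path, including those of $Y$. The *insection* is defined dually.

A *block* of an oriented path or cycle is a maximal directed subpath, and its length is its number of arcs. A path $P=x_1\dots x_k$ has *origin* $x_1$, and $b(P)$ is the length of its first block. It is an *outpath* if $x_1\to x_2$, and an *inpath* otherwise. A *turn* of a cycle is a source or a sink of that cycle. A path or cycle is *antidirected* if all its blocks have length $1$. A non-directed cycle has an even number of blocks. If these have length at most $L$, then any $L$ consecutive vertices include a turn. Indices on a cycle are taken modulo its order.

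## 2. Preliminary study

Havet and Thomassé determined when two given vertices can both fail to be origins of a Hamiltonian path. We need only the following part of their result.

**Theorem 2.1** ([6]). *Let $H$ be a tournament of order $k\ge8$, let $P$ be an outpath of order $k$, and let $S$ be the set of vertices that are not the origin of a copy of $P$. Suppose that $S$ contains two distinct vertices $x,y$ such that the outsection of $\{x,y\}$ has at least $b(P)+1$ vertices. Then one of the following holds:*

*(a) $|S|\le3$, and either $k=8$ or $P$ has at most three blocks;*

*(b) $|S|=b(P)+1$, no arc leaves $S$, and $k-|S|\in\{3,5,7\}$.*

Their full list is reproduced in [4, Section 2]. In that notation, (a) covers Exc 49–51, $E_1,\dots,E_7$ and $E_{11},\dots,E_{14}$, while (b) covers $E_i$ and $E_i'$ for $i=8,9,10$. All other entries have order at most $7$.

**Theorem 2.2** ([1]). *Every tournament of order at least $7$ contains every Hamiltonian cycle with exactly two blocks.*

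We use Theorem 2.1 only through the next lemma.

**Lemma 2.3.** *Let $H$ be a tournament of order $k\ge8$, let $P$ be a path with $2\le |P|\le k$, and put $b=b(P)$. Let $Y\subseteq V(H)$. Let $s$ be the size of the outsection of $Y$ if $P$ is an outpath, and of its insection otherwise. Then $H$ contains a copy of $P$ with origin in $Y$ in each of the following cases:*

*(i) $|Y|\ge4$, and either $s\ge b+2$ or $s=k$;*

*(ii) $|Y|\ge4$, $s\ge b+1$ and $k\ge b+9$;*

*(iii) $|Y|\ge2$, $b=1$, $k\ge10$, and $P$ has at least four blocks.*

*Proof.* By duality, assume that $P$ is an outpath. We may also assume that $|P|=k$, by extending $P$ beyond its end without lengthening its first block.

Let $x$ be the first vertex of a directed Hamiltonian path of $Y$, and let $y\in Y-x$. Then $\{x,y\}$ has the same outsection as $Y$, and $s\ge b+1$ in all three cases. So if $Y\subseteq S$, Theorem 2.1 applies. Each of the three hypotheses excludes (a). Alternative (b) gives $s=b+1<k\le b+8$, which each of them also excludes. $\square$

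**Remark 2.4.** We use the following standard facts about tournaments, and their duals.

1. At most $2r+1$ vertices have outdegree at most $r$, as one sees by counting the arcs among them.
2. A vertex of maximum outdegree reaches every other vertex by a directed path.
3. A tournament of order $36$ has a set $D$ of at most five vertices such that every other vertex has an inneighbor in $D$. To find it, repeatedly select a vertex of maximum outdegree and delete it together with its outneighbors. The successive remainders have at most $17,8,3,1,0$ vertices.

**Lemma 2.5.** *Every tournament $M$ of order $19$ has a set $A$ of four vertices with the following property. For each $x\in A$, the set of outneighbors of $x$ in $M-A$ has at least four vertices, and its outsection in $M-A$ has at least twelve.*

*Proof.* Order the vertices $y_1,\dots,y_{19}$ so as to maximize the number of forward arcs. For $i<j$, the vertex $y_i$ dominates at least half of $y_{i+1},\dots,y_j$, since otherwise moving it just after $y_j$ would improve the order. In particular, $y_1\to y_2\to\dots\to y_{19}$.

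Let $A=\{y_1,\dots,y_4\}$ and $i\le4$. Taking $j=15-i$ gives at least $8-i$ outneighbors of $y_i$ after it. At most $4-i$ of them lie in $A$, so at least four lie in $M-A$. Taking $j=9-i$ shows in the same way that $y_i$ dominates one of $y_5,\dots,y_8$. Hence the outsection contains $y_8,\dots,y_{19}$. $\square$

The last lemma finds a good place to cut a cycle.

**Lemma 2.6.** *Let $C=a_0a_1\dots a_{m-1}a_0$ be a non-directed cycle whose longest block has length $L\ge2$. Among any $L-1$ consecutive indices there is an index $j$ such that*

*(α) one of $a_{j+2},a_{j+3},a_{j+4}$ is a turn, and*

*(β) if $a_j$ is a turn, then $a_{j-1}$ or $a_{j-2}$ is a turn.*

*Proof.* If $L=2$, every index works. Let $L\ge3$, and assume that the indices are $0,\dots,L-2$. Of two indices differing by $1$ or $2$, at least one satisfies (β).

Suppose that $a_t$ is a turn for some $3\le t\le L+1$. Then $t-3$ and at least one of $t-4,t-2$ are among our indices. Both satisfy (α), so one of them works.

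Otherwise $a_2$ and $a_{L+2}$ are turns, so $0$ and $L-2$ satisfy (α). If $L\le4$, one of these two indices satisfies (β). If $L\ge5$, then $a_{L-2}$ is not a turn, and $j=L-2$ works. $\square$

## 3. Main result

We begin with the exceptions missing from [4].

**Proposition 3.1.**

*(a) The Paley tournament of order $7$, and hence each of its subtournaments of order $6$, has no antidirected cycle of order $4$.*

*(b) Let $H$ be the tournament on $\{1,\dots,6\}$ given by*
$$1\to2\to3\to1,\qquad 4\to5,\qquad \{1,2,3\}\to6\to\{4,5\}\to\{1,2,3\}.$$
*Then $H$ has no cycle with block lengths $(2,1,2,1)$.*

*None of these pairs, nor its dual, is among $A_1,\dots,A_{18}$.*

*Proof.* (a) The vertex set is $\mathbb Z_7$, with $i\to j$ when $j-i\in\{1,2,4\}$. The six differences of distinct elements of $\{1,2,4\}$ are distinct, so any two vertices have exactly one common outneighbor. The two sources of an antidirected $4$-cycle would have two.

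(b) Suppose that $a\to b\to c\leftarrow a'\to b'\to c'\leftarrow a$ is such a cycle. By symmetry, we may assume that $6\in\{a,b,c\}$. The only inneighbor of $4$ is $6$. Thus a sink of the cycle that is adjacent to $6$ on the cycle must be $5$, and its other neighbor must be $4$.

- If $a=6$, then $c'=5$ and $b'=4$. No outneighbor of $6$ is left for $b$.
- If $b=6$, then $c=5$ and $a'=4$. So $\{a,b',c'\}=\{1,2,3\}$, and $c'$ has two inneighbors in a directed triangle.
- If $c=6$, then $b,a'\in\{1,2,3\}$. All arcs leaving this triangle end at $6$, so $b'$ and $c'$ lie in it too.

Each case is impossible.

In the list of [4], the antidirected $4$-cycle occurs only in $A_4,A_{15},A_{16}$, whose tournaments have order $4$ or $5$. The cycle $(2,1,2,1)$ occurs with a tournament of order $6$ only in $A_{13}$. All indegrees and outdegrees of that tournament are $2$ or $3$, whereas $H$ has a vertex of indegree $1$. $\square$

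From now on, $T$ is a tournament of order $n\ge57$, and $C=a_0a_1\dots a_{m-1}a_0$ is a non-directed cycle with $3\le m\le n$. Let $L$ be the length of a longest block of $C$.

Replacing both $T$ and $C$ by their duals if necessary, we assume that the minimum indegree $\delta$ of $T$ is at most its minimum outdegree. Let $v$ have indegree $\delta$, and let $T_1$ and $T_2$ be its inneighborhood and outneighborhood. Then $|T_2|\ge(n-1)/2\ge28$. Every $x\in T_1$ dominates $v$, has $\delta-1$ neighbors in $T_1$, and has indegree and outdegree at least $\delta$. Hence
$$d^-_{T_2}(x)\ge d^+_{T_1}(x)+1,\qquad d^+_{T_2}(x)\ge d^-_{T_1}(x)\qquad(x\in T_1).\tag{1}$$

If $m\le|T_2|+1$, delete a source from $C$. By Lemma 2.3(i) with $Y=T_2$, the resulting path has a copy in $T_2$, and $v$ closes it into a copy of $C$. So we assume that $m\ge|T_2|+2$. In particular, $T_1$ is nonempty.

As long as $|T_1|>11$ and $m<|T_1|+|T_2|+1$, discard a vertex of $T_1$. This preserves (1). Let $d$ be the final order of $T_1$. Either $d\le 11$ or $m=d+|T_2|+1$, so
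$$\max(30,\,d+19)\le m\le d+|T_2|+1.\tag{2}$$
If $d\le10$, nothing was discarded. Therefore
$$|T_2|\ge56-d\qquad\text{if }d\le10.\tag{3}$$

In each construction below, we first embed a subpath of $C$ using $v$ and all of $T_1$. We then embed the remaining path $R$ in the unused part of $T_2$, which has at least $|R|$ vertices by (2). Only the origin of $R$ needs attention, since any vertex of $T_2$ can serve as its end.

**Lemma 3.2.** *If $d\ge11$ and $L\ge2$, then $T$ contains $C$.*

*Proof.* Label $C$ so that $a_L\to\dots\to a_0$ is a block. Choose $j\in\{d+1,\dots,d+L-1\}$ by Lemma 2.6, and put $i=j-d$. Then $a_{i+1}\to a_i\to a_{i-1}$. Place $v$ at $a_i$, and set
$$Q=a_ja_{j-1}\dots a_{i+1},\qquad R=a_{j+1}a_{j+2}\dots a_{m+i-1}.$$
It suffices to embed $Q$ in $T_1$ and $R$ in $T_2$ with the correct arc between their origins.

Suppose that $a_j\to a_{j+1}$. Let $X$ be the set of vertices of $T_1$ with indegree at least $4$ in $T_1$. By Remark 2.4, $|X|\ge d-7\ge4$, and the insection of $X$ in $T_1$ is all of $T_1$. If $a_j$ is a turn, then $b(Q)\le2$ by (β). Otherwise $Q$ is an inpath. In both cases, Lemma 2.3(i) gives a copy of $Q$ in $T_1$ with origin $x\in X$.

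By (1), $x$ has at least four outneighbors in $T_2$. By (α), $b(R)\le3$. Lemma 2.3(ii) now gives a copy of $R$ in $T_2$ whose origin is an outneighbor of $x$.

If $a_{j+1}\to a_j$, exchange "in" and "out" in the last two paragraphs and use the other inequality of (1). $\square$

**Lemma 3.3.** *If $L\ge d+3$, then $T$ contains $C$.*

*Proof.* By Theorem 2.2, applied to any $m$ vertices of $T$, we may assume that $C$ has at least four blocks. Label $C$ so that $a_0\to\dots\to a_L$ is a block. Take a directed Hamiltonian path of $T_1$, and let $x$ be its first vertex.

Suppose that $x$ has at least two inneighbors in $T_2$. Place this path at $a_2,\dots,a_{d+1}$ and $v$ at $a_{d+2}$. The remaining path is
$$R=a_1a_0a_{m-1}\dots a_{d+3}.$$
Its first block is $a_1a_0$, and it contains all blocks of $C$ other than $a_0\dots a_L$. So it has at least four blocks. By Lemma 2.3(iii), it has a copy in $T_2$ whose origin dominates $x$. This completes $C$.

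Otherwise (1) shows that $d=1$ and that $x$ dominates all but one vertex of $T_2$. Place $x$ at $a_0$ and $v$ at $a_1$. The path $R=a_{m-1}a_{m-2}\dots a_2$ has at least three blocks, so $b(R)\le|T_2|-3$. Lemma 2.3(i), applied to the $|T_2|-1$ outneighbors of $x$ in $T_2$, completes $C$. $\square$

When $T_1$ is small, we enlarge it. We can then prescribe the origin of the path covering it. The other end is arbitrary, but a single inneighbor suffices to link that end to $v$.

**Lemma 3.4.** *If $d\le10$ and $2\le L\le d+2$, then $T$ contains $C$.*

*Proof.* Label $C$ so that $a_0$ is a source and $a_0\to a_1\to a_2$. Put $h=\max(d+5,9)\le15$, and choose a turn $a_t$ with $h-1\le t\le h+L-2$. Choose $j\in\{t+1,t+2\}$ such that
$$a_{j+1}\text{ is not a turn,}\quad\text{or}\quad a_{j+2}\text{ is a turn.}\tag{4}$$
This is possible: if $j=t+1$ fails, then $a_{t+3}$ is not a turn and $j=t+2$ works. Set
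$$Q=a_ja_{j-1}\dots a_2,\qquad R=a_{j+1}\dots a_{m-1},\qquad p=j-1-d.$$
Then $|Q|=d+p\ge8$, $b(Q)\le2$, and $4\le p\le h+L-1-d\le16$.

By (1), there is a set $D_1\subseteq T_2$ of at most ten vertices containing an inneighbor of each vertex of $T_1$. By (3), we can choose $36$ vertices in $T_2-D_1$. By Remark 2.4, they include a set $D_2$ and $31$ further vertices, each with an inneighbor in $D_2$. Among these $31$ vertices, choose disjoint sets $M$ and $B$ with $|M|=19$ and $|B|=p-4$. Take $A\subseteq M$ from Lemma 2.5 if $a_j\to a_{j+1}$, and from its dual otherwise.

The tournament $T_1\cup A\cup B$ has order $|Q|$. By Lemma 2.3(i), it contains a copy $x_j\dots x_2$ of $Q$ with $x_j\in A$. Wherever $x_2$ lies, it has an inneighbor $x_1\in D_1\cup D_2$. Thus $vx_1x_2\dots x_j$ is a copy of $a_0a_1\dots a_j$.

Let $H=T_2-(A\cup B\cup\{x_1\})$. Then $H$ contains $M-A$, and $|H|\ge46-17=29$. Let $Y$ be the set of outneighbors of $x_j$ in $M-A$ if $a_j\to a_{j+1}$, and the set of its inneighbors there otherwise. We have $|Y|\ge4$. By (4), there are two cases.

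- If $a_{j+2}$ is a turn, then $b(R)=1$.
- If $a_{j+1}$ is not a turn, then the first block of $R$ continues the arc between $a_j$ and $a_{j+1}$. So $b(R)\le L-1\le11$, and the section of $Y$ relevant to $R$ has at least twelve vertices by the choice of $A$.

In both cases, Lemma 2.3(ii) gives a copy of $R$ in $H$ with origin in $Y$. Its end is dominated by $v$, which completes $C$. $\square$

The same idea handles antidirected cycles.

**Lemma 3.5.** *If $C$ is antidirected, then $T$ contains $C$.*

*Proof.* Let the sources of $C$ be the vertices $a_i$ with $i$ even. By (1), a vertex of $T_1$ with no outneighbor in $T_2$ has indegree $0$ in $T_1$. So there is at most one such vertex. Call it $z$ if it exists, and let $X$ be the set of the other vertices of $T_1$.

Let $p\ge2$ be the least integer such that $|X|+p$ is odd and at least $11$. For each vertex of $X$ with at most $p+2$ outneighbors in $T_2$, select one of these outneighbors. Let $D$ be the set of selected vertices. We claim that
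$$|T_2|\ge|D|+3p+7.$$
If $|X|\ge8$, then $p\le3$. By (1), the vertices for which a selection was made have indegree at most $5$ in $T_1$. Hence $|D|\le11$, and the right side is at most $27$. If $|X|\le7$, then $|D|\le7$ and $p\le11$. The right side is then at most $47$, while $|T_2|\ge48$ by (3). This proves the claim.

At most $2p+7$ vertices of $T_2$ have outdegree at most $p+3$ in $T_2$. We can therefore choose a set $A\subseteq T_2-D$ of $p$ vertices, each of outdegree at least $p+4$ in $T_2$. Choose an arc $y\to y'$ in $T_2-(A\cup D)$, and put $H=T_2-(A\cup\{y,y'\})$. Every vertex of $A$ has at least three outneighbors in $H$. Every vertex of $X$ has at least one, because only $p+2$ vertices were removed from $T_2$ and $D\subseteq H$.

Put $j=|X|+p+1$, which is even. By Lemma 2.3(iii), $X\cup A$ contains a copy $x_j\dots x_2$ of $a_j\dots a_2$ with $x_j\in A$. Let $x_1$ be an outneighbor of $x_2$ in $H$. Then $vx_1\dots x_j$ is a copy of $a_0a_1\dots a_j$. The set $Y$ of outneighbors of $x_j$ in $H-x_1$ has at least two vertices.

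We have $j\le\max(12,d+4)$, so $m-4-j\ge11$ by (2). Also $|H-x_1|\ge10$. Hence Lemma 2.3(iii) applies in both of the following cases.

If $z$ does not exist, embed $R=a_{j+1}\dots a_{m-1}$ in $T_2-(A\cup\{x_1\})$ with origin in $Y$. This completes $C$.

If $z$ exists, embed $R=a_{j+1}\dots a_{m-4}$ in $H-x_1$ with origin in $Y$, and let $w$ be the end of this copy. Every vertex of $T_2$ dominates $z$, so the path
$$w\to z\leftarrow y\to y'\leftarrow v$$
completes $C$. $\square$

**Theorem 3.6.** *Every tournament of order $n\ge57$ contains every non-directed cycle of order $m$, $3\le m\le n$.*

*Proof.* Make the reductions preceding Lemma 3.2. If $L=1$, apply Lemma 3.5. If $L\ge2$ and $d\ge11$, apply Lemma 3.2. If $L\ge2$ and $d\le10$, apply Lemma 3.3 when $L\ge d+3$, and Lemma 3.4 otherwise. $\square$
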